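\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Pairwise-independent joinings given by bounded codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pairwise-independent joining, finitary code, Pinsker algebra,
weak Bernoulli process}

\begin{document}

\begin{abstract}
Janvresse and de la Rue proved that a finite-valued stationary process is
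periodic or has positive entropy if it has a pairwise-independent
self-joining whose third coordinate depends continuously on the first two.
We replace continuity by a much weaker condition, satisfied by every
finitary code with integrable radius. We also reach a stronger conclusion:
the Pinsker $\sigma$-algebra is finite. No moment of the radius of order
less than $1$ suffices. If each coordinate is coded in this way by the
other two, an ergodic process is isomorphic to the product of a Bernoulli
shift and an odd cycle. For invertible codes, we find the tail of the
radius at which the dichotomy breaks down: it holds for $o(1/p)$ and fails
for $O(1/p)$.
\end{abstract}

\maketitle

\section{Introduction}

This article studies how regular a pairwise-independent self-joining must
be in order to force positive entropy. We fix a stationary process
$\xi=(\xi_i)_{i\in\ZZ}$ with values in a finite alphabet $\AA$. Its law is
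$\mu$ and the shift is $T$. The process is not assumed to be ergodic, and
we call it \emph{periodic} if $\mu$ is carried by a finite set. For an
interval $I=[a,b]$ of $\ZZ$, we write $\xi_I$ or $\xi_a^b$ for
$(\xi_a,\dots,\xi_b)$, and $I^{+p}$ for $[a-p,b+p]$.

\subsection{Pairwise-independent joinings}

\begin{definition}
A \emph{pairwise-independent joining} of $\xi$ is the law $\lambda$ of a
stationary triple $(\xi,\xi',\xi'')$ of processes with law $\mu$, any two
of which are independent.
\end{definition}

Such a joining need not be the product measure. For a sequence of fair
bits, take $\xi''=\xi+\xi'\bmod2$. For the rotation on $\ZZ/d\ZZ$ with $d$
odd, take $\xi''=2\xi'-\xi$. The first process has positive entropy and the
second is not weakly mixing, which leaves the following well-known problem.

\begin{question}\label{q:pid}
If $\xi$ is weakly mixing and has zero entropy, is the product measure its
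only pairwise-independent joining?
\end{question}

The answer is positive for singular spectrum \cite{host} and for mixing
systems of finite rank \cite{ryz93}. The question grew out of Rokhlin's
problem on multiple mixing, which is solved in the recent preprint
\cite{openai}. That solution uses additional structure carried by limits of
off-diagonal joinings, and to our knowledge Question~\ref{q:pid} is still
open.

One may put the hypothesis on the joining instead of the process. Ryzhikov
\cite{ryz93a} dealt with two-valued processes and $\xi''=\xi+\xi'$ (see the
account in \cite{JR}), and de la Rue \cite{rue-dot,rue-intro} with the case
where $\xi''_0$ is any function of $(\xi_0,\xi'_0)$. The strongest published
result of this kind that we know is the main theorem of \cite{JR}. There,
$\xi$ is said to have the \emph{PIJ property} if, under some
pairwise-independent joining, $\xi''_0$ is a continuous function of
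$(\xi,\xi')$.

\begin{theo}[Janvresse and de la Rue]\label{th:JR}
A process with the PIJ property is periodic or has positive entropy.
\end{theo}

At the end of \cite{JR}, the authors ask what happens when continuity is
weakened to measurability.

\subsection{The bounded PIJ property}

The regularity we use is Bowen's notion of bounded coding \cite{bowen}.

\begin{definition}
Under a joining $\lambda$, the process $\xi''$ is \emph{boundedly coded} by
$(\xi,\xi')$ if
\[
\eps(p):=\sup_I\ \min_\psi\
\lambda\bigl(\xi''_I\ne\psi(\xi_{I^{+p}},\xi'_{I^{+p}})\bigr)
\xrightarrow[p\to\infty]{}0,
\]
where $I$ runs over finite intervals and $\psi$ over all maps. We say that
$\xi$ has the \emph{bounded PIJ property} if this holds for some
pairwise-independent joining. We say that it has the \emph{symmetric
bounded PIJ property} if, under some pairwise-independent joining, each
coordinate is boundedly coded by the other two.
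\end{definition}

Let $e(q)$ be the least probability of error in guessing $\xi''_0$ from
$(\xi_{-q}^q,{\xi'}_{-q}^q)$. Guessing the symbols of $\xi''_I$ one at a
time gives
\[
\eps(p)\le2\sum_{q\ge p}e(q).
\]
The \emph{coding radius} $R$ is the least $q$ such that the observed value
of $(\xi_{-q}^q,{\xi'}_{-q}^q)$ determines $\xi''_0$ almost surely. The code
is \emph{finitary} when $R<\infty$ almost surely, and continuous when $R$
is bounded. Since $e(q)\le\lambda(R>q)$, \emph{every finitary code with
$\EE R<\infty$ is a bounded code}.

\begin{example}\label{ex:torus}
Let $\xi$ be the itinerary of a uniform point $\theta\in\mathbb T^2$ under
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, through a
partition into small squares. Join three copies by
$\theta+\theta'+\theta''=0$, with $\theta$ and $\theta'$ independent. By
hyperbolicity, $\xi_{-p}^p$ locates $\theta$ up to an exponentially small
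error. Hence all three coding radii have exponential tails, and $\xi$ has
the symmetric bounded PIJ property. Its entropy is
$\log\frac{3+\sqrt5}2$, whereas the entropy of a mixing subshift of finite
type with the PIJ property is the logarithm of an integer \cite{JR}.
\end{example}

\begin{example}\label{ex:odometer}
Let $\theta$ be a uniform $3$-adic integer, and let $\xi_i\in\{1,2\}$ be the
first nonzero digit of $\theta+i$. Then $\xi_0^{3^k-1}$ determines
$\theta\bmod3^k$. Indeed, suppose that
$\tilde\theta\equiv\theta+a3^j\bmod3^{j+1}$, with $j<k$ and $a\in\{1,2\}$.
The two sequences then differ at the index $i\in[0,3^{j+1})$ for which
$\theta+i\equiv a3^j\bmod3^{j+1}$. So $\xi$ is isomorphic to the odometer:
it is aperiodic and has zero entropy.

Join three copies by $\theta''=2\theta'-\theta$, with $\theta$ and $\theta'$
independent. This joining is stationary, and it is pairwise independent
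because $2$ is a unit. Windows of radius $3^k$ in any two coordinates give
the third point modulo $3^k$. This determines its first nonzero digit,
except with probability $3^{-k}$. Thus all three coding radii satisfy
$\lambda(R>p)\le3/p$.
\end{example}

\subsection{Results}

In Section~\ref{s:pinsker} we prove our main result: \emph{a process with
the bounded PIJ property has a finite Pinsker $\sigma$-algebra}
(Theorem~\ref{th:main}). This weakens the hypothesis of
Theorem~\ref{th:JR}. It also strengthens the conclusion, since every
zero-entropy factor is now periodic. Together with
Example~\ref{ex:odometer}, it shows that continuity in Theorem~\ref{th:JR}
can be replaced by $\EE R^s<\infty$ if and only if $s\ge1$.

Section~\ref{s:wb} concerns the symmetric property. We show that an ergodic
process with this property is isomorphic to the product of a Bernoulli
shift and a rotation on an odd number of points, and that a totally ergodic
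one is weak Bernoulli (Theorem~\ref{th:wb}). An example shows that the last
assertion fails without symmetry.

In Section~\ref{s:tail} we go beyond integrability, for codes which can be
inverted in the first variable. These are the analogue of the PIJ* property
of \cite{JR}. The dichotomy still holds when both radii have tails $o(1/p)$
(Theorem~\ref{th:tail}), and this order is optimal by
Example~\ref{ex:odometer}.

We do not settle the case of a weakly mixing process with an arbitrary
measurable code. It is discussed in Section~\ref{s:questions}.

\section{The bounded PIJ property makes the Pinsker algebra finite}
\label{s:pinsker}

\begin{theo}\label{th:main}
If $\xi$ has the bounded PIJ property, then its Pinsker $\sigma$-algebra is
generated by a finite partition into sets of equal measure. In particular,
$\xi$ is periodic or has positive entropy. Moreover,
\begin{itemize}
\item if $\xi$ is ergodic, the number of these sets is odd;
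\item if $\xi$ is totally ergodic, it is a $K$-process.
\end{itemize}
\end{theo}

The proof has two steps. The first, Lemma~\ref{l:unif}, is an asymptotic
and relative version of the quasi-uniformity found in \cite{JR}. Comparing
information functions across codes of finite mean length is an idea that
goes back to Parry \cite{parry}. The second step produces a signed measure
which is almost idempotent for a suitable convolution. The norm of such a
measure cannot be close to $1/2$, so it cannot grow gradually from $0$.

\subsection{Three elementary lemmas}

Logarithms are natural, $\Law$ denotes a law, and $\|\cdot\|$ is the total
variation norm, equal to $1$ on probability measures. For random variables
$U,V$ and a $\sigma$-algebra $\A$, set
\begin{align*}
\beta(U,V|\A)&:=\EE\bigl\|\Law(U,V|\A)-\Law(U|\A)\otimes\Law(V|\A)\bigr\|\\
&\phantom{:}=\EE\bigl\|\Law(U|\A\vee V)-\Law(U|\A)\bigr\|.
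\end{align*}
By Pinsker's inequality, $\beta^2$ is at most twice the conditional mutual
information of $U$ and $V$ given $\A$. The numbers
$h_n:=H(\xi_0|\xi_{-n}^{-1})$ decrease to the entropy $h$ of $\xi$, so
\[
\delta_n:=\sqrt{2(h_n-h)}\xrightarrow[n\to\infty]{}0.
\]

\begin{lemma}\label{l:step}
If $I=[a,b]$ has length at least $n$, then for all $k\ge1$,
\[
\beta(\xi_{-\infty}^b,\xi_{b+1}^{b+k}|\xi_I)\le\sqrt k\,\delta_n,\qquad
\beta(\xi_a^{\infty},\xi_{a-k}^{a-1}|\xi_I)\le\sqrt k\,\delta_n.
\]
\end{lemma}

\begin{proof}
The first conditional mutual information is
$H(\xi_{b+1}^{b+k}|\xi_I)-kh\le k(h_n-h)$. For the second, reverse time,
which changes neither $h_n$ nor $h$.
\end{proof}

\begin{lemma}\label{l:gap}
Let $0\le\kappa<3/16$, and let $(\Delta_k)_{k\ge0}$ be nonnegative numbers
with $\Delta_0=0$, $\Delta_{k+1}\le\Delta_k+1/2$ and
$\Delta_k\le\Delta_k^2+\kappa$. Then $\Delta_k\le2\kappa$ for all $k$.
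\end{lemma}

\begin{proof}
No $\Delta_k$ lies in $[1/4,3/4]$, since $t-t^2\ge3/16$ there. By induction
$\Delta_k<1/4$ for all $k$, and then $\frac34\Delta_k\le\kappa$.
\end{proof}

For finite-valued variables, the next lemma is in \cite{rue-intro}.

\begin{lemma}\label{l:atom}
Let $\zeta$, $\zeta'$ and $\zeta''=g(\zeta,\zeta')$ be pairwise independent,
with the same law $\nu$ on a standard Borel space. Then $g(\cdot,\omega)$
and $g(\omega,\cdot)$ preserve $\nu$ for $\nu$-almost every $\omega$. If
$\nu$ has an atom, it is uniform on a finite set.
\end{lemma}

\begin{proof}
The image of $\nu$ under $g(\cdot,\omega)$ is the law of $\zeta''$ given
$\zeta'=\omega$, which is $\nu$. The same applies to $g(\omega,\cdot)$. It
follows that $\nu(\{\zeta''\})\ge\nu(\{\zeta\})$ almost surely. These two
random variables are independent and have the same law, so they are almost
surely constant. If $\nu$ has an atom, the constant is positive.
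\end{proof}

\subsection{A convolution of couplings}

For the rest of this section, $\lambda$ is a pairwise-independent joining
under which $\xi''$ is boundedly coded by $(\xi,\xi')$. In particular
$\xi''=f(\xi,\xi')$ for a Borel map $f$.

Let $\pi:(\AA^\ZZ,\mu)\to(\Omega,\nu)$ be the Pinsker factor, that is, the
largest factor of zero entropy, and write
$\mu=\int\mu_\omega\,d\nu(\omega)$. We use two classical facts
\cite[Chapter~18]{glasner}, neither of which requires ergodicity. The
Pinsker $\sigma$-algebra of a finite-valued process equals both its past
tail and its future tail. The Pinsker factor of a direct product is the
product of the Pinsker factors. By the second fact, there is a Borel map
$g$ such that
\[
\pi\xi''=g(\pi\xi,\pi\xi')\qquad\text{almost surely.}
\]

Define an operation on $\Omega\times\AA^\ZZ$ by
\[
(\omega,x)*(\omega',x'):=\bigl(g(\omega,\omega'),f(x,x')\bigr).
\]
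For finite signed measures, let $\alpha*\alpha'$ be the image of
$\alpha\otimes\alpha'$ under this operation. This convolution is bilinear
and positive, and $\|\alpha*\alpha'\|\le\|\alpha\|\,\|\alpha'\|$. Let $P$ be
the law of $(\pi\xi,\xi)$, and let $Q:=\nu\otimes\mu$. Then
\begin{equation}\label{e:conv}
P*P=P,\qquad Q*\alpha=\alpha*Q=Q
\end{equation}
for every coupling $\alpha$ of $\nu$ and $\mu$. The identities for $Q$
follow from Lemma~\ref{l:atom}, applied to $f$ and to $g$.

For a finite interval $I$, let $\G_I$ be the $\sigma$-algebra generated by
$(\omega,x_I)$, and let $\|\cdot\|_I$ be the total variation norm of the
restriction to $\G_I$. Set
\[
M_I(\omega,x):=\frac{\mu_\omega([x_I])}{\mu([x_I])},\qquad P_I:=M_I\,Q.
\]
Under $P_I$, the sequence $x$ has law $\mu$ and, given $x$, the point
$\omega$ has law $\Law(\pi\xi|\xi_I=x_I)$. Thus $P_I$ is a coupling of $\nu$
and $\mu$ which agrees with $P$ on $\G_I$.

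Since $\pi\xi$ is measurable with respect to both tails, we can apply
Lemma~\ref{l:step} one symbol at a time. For intervals $I\subset J$ with
$|I|\ge n$, this gives
\begin{equation}\label{e:slow}
\|P-P_I\|_J=\|P_J-P_I\|
=\EE\bigl\|\Law(\pi\xi|\xi_J)-\Law(\pi\xi|\xi_I)\bigr\|
\le|J\setminus I|\,\delta_n.
\end{equation}

From now on $I=[1,n]$, and limits are taken as $n\to\infty$. Put
\[
\eta_n:=\inf_p\ \bigl(4p\,\delta_n+4\eps(p)\bigr),
\]
which tends to $0$.

\begin{lemma}\label{l:local}
Let $u$ and $v$ be independent, each with law $P$ or $P_I$. On
$\G_I\otimes\G_I$, the law of $(u,u*v)$ is within distance $\eta_n$ of
$P\otimes P$.
\end{lemma}

\begin{proof}
If both laws are $P$, then $(u,u*v)$ has law exactly $P\otimes P$, because
$\xi$ and $\xi''$ are independent.

In all cases, the second components $x,x'$ of $u,v$ have joint law
$\mu\otimes\mu$. Replacing $f(x,x')_I$ by the best guess
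$\psi(x_{I^{+p}},x'_{I^{+p}})$ therefore changes the law under study by at
most $2\eps(p)$. After this replacement, it is the image of the law of
$(u,v)$ under a fixed $\G_{I^{+p}}\otimes\G_{I^{+p}}$-measurable map. On
this $\sigma$-algebra, the law of $(u,v)$ is within $4p\delta_n$ of
$P\otimes P$, by \eqref{e:slow}. Comparison with the first case gives the
bound $4p\delta_n+4\eps(p)$.
\end{proof}

\subsection{Asymptotic uniformity}

When $\xi$ has zero entropy, $M_I=1/\mu([x_I])$ holds $P$-almost surely.
The next lemma then says that typical cylinders of length $n$ have
asymptotically the same mass.

\begin{lemma}\label{l:unif}
There are constants $c_n>0$ such that $M_I/c_n\to1$ in $P$-probability.
\end{lemma}

\begin{proof}
The function $U:=1/M_I$ is positive and finite $P$-almost surely. By
continuity, there is $t=t_n>0$ such that $W:=\min(U/t,1)$ has mean $1/2$
under $P$. Fix $0<\theta<1/2$, and let
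\[
A:=\{W\le1/2-\theta\}\in\G_I.
\]
On $A$ we have $U\le(1/2-\theta)t$, so $Q(A)\le(1/2-\theta)\,t\,P(A)$.

Let $(u,v)$ have law $P_I\otimes P$. Since $WP_I\le Q/t$, \eqref{e:conv}
gives
\[
\EE\bigl[W(u)\ind A(u*v)\bigr]\le\frac{(Q*P)(A)}t=\frac{Q(A)}t
\le(1/2-\theta)P(A).
\]
By Lemma~\ref{l:local}, the left-hand side is at least $P(A)/2-\eta_n$.
Hence $P(A)\le\eta_n/\theta\to0$. As $\theta$ is arbitrary, the negative
part of $W-1/2$ tends to $0$ in $L^1(P)$. So does its positive part, because
$W-1/2$ has mean zero. We can take $c_n:=2/t_n$.
\end{proof}

\begin{lemma}\label{l:absorb}
The measures $P_I*P$, $P*P_I$ and $P_I*P_I$ are within some distance
$\tau_n$ of $P_I$, where $\tau_n\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:unif}, there are $\theta_n\to0$ such that the sets
$G:=\{|M_I/c_n-1|\le\theta_n\}$ satisfy $P(G)=P_I(G)\to1$. The measure
$\sigma:=c_n\ind GQ$ then satisfies $\|\sigma-P_I\|\to0$.

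Let $\alpha$ be $P$ or $P_I$. By \eqref{e:conv} we have
$\sigma*\alpha\le c_nQ$. Thus $\ind G(\sigma*\alpha)$ is dominated both by
$\sigma$ and by $\sigma*\alpha$, whose masses tend to $1$. Its own mass also
tends to $1$, since Lemma~\ref{l:local} gives
\[
(\sigma*\alpha)(G)\ge P(G)-\eta_n-\|\sigma-P_I\|.
\]
Therefore $\|\sigma*\alpha-\sigma\|\to0$, and so $\|P_I*\alpha-P_I\|\to0$.
The proof for $\alpha*P_I$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $D:=P-P_I$. Expanding $D*D$, and using $P*P=P$ and
Lemma~\ref{l:absorb}, we get
\[
\|D*D-D\|\le3\tau_n.
\]
Set $\Delta_k:=\|D\|_{I^{+k}}=\|P_{I^{+k}}-P_I\|$. Then $\Delta_0=0$ and
$\Delta_k\le2$, and \eqref{e:slow} gives
$\Delta_k\le\Delta_{k+1}\le\Delta_k+2\delta_n$.

Consider $D*D$ on $\G_{I^{+k}}$. In each of its four terms, replace
$f(x,x')_{I^{+k}}$ by its best guess with margin $p$. The total change is at
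most $8\eps(p)$. The resulting measure is the image of $D\otimes D$ under a
map which is measurable for $\G_{I^{+(k+p)}}\otimes\G_{I^{+(k+p)}}$. Hence
\[
\Delta_k\le\Delta_{k+p}^2+8\eps(p)+3\tau_n
\le\Delta_k^2+8p\delta_n+8\eps(p)+3\tau_n.
\]
So $\Delta_k\le\Delta_k^2+\kappa_n$ for all $k$, where
$\kappa_n:=2\eta_n+3\tau_n\to0$. For large $n$, Lemma~\ref{l:gap} applies
and yields
\[
\|P-P_I\|=\sup_k\Delta_k\le2\kappa_n<1.
\]

The graph $\{\omega=\pi x\}$ carries $P$, so it has positive
$P_I$-measure. As $P_I\ll Q$, it has positive $Q$-measure. This measure is
$\sum_\omega\nu(\{\omega\})^2$, so $\nu$ has an atom. By
Lemma~\ref{l:atom}, $\nu$ is uniform on a finite set. If $h=0$, then $\pi$
is an isomorphism, and $\xi$ is periodic.

If $\xi$ is ergodic, we may identify $\Omega$ with $\ZZ/d\ZZ$ and the shift
on it with the addition of $1$. Total ergodicity forces $d=1$. In general we
use Euler's parity argument for cyclic Latin squares. By stationarity
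$g(a+1,b+1)=g(a,b)+1$, so $g(a,b)=b+\phi(a-b)$ for some map $\phi$. Since
$g$ is bijective in each variable, both $\phi$ and $c\mapsto\phi(c)-c$ are
permutations. Summing the values of the latter gives
$d(d-1)/2\equiv0\bmod d$. Thus $d$ is odd.
\end{proof}

\section{Symmetric codes and the weak Bernoulli property}\label{s:wb}

In \cite{JR}, a process with an invertible continuous code is shown to be a
subshift of finite type. For bounded codes, the role of finite type is
played by an asymptotic Markov property. Let $\mu_n$ be the probability
measure on $\AA^\ZZ$ which agrees with $\mu$ on $(-\infty,n]$ and on
$[-n,\infty)$, and under which these two half-lines are conditionally
independent given the coordinates in $[-n,n]$. Recall that $\xi$ is
\emph{weak Bernoulli} if $\beta(\xi_{-\infty}^{-k},\xi_k^\infty)\to0$, where
$\beta$ is taken without conditioning.

\begin{theo}\label{th:wb}
If $\xi$ has the symmetric bounded PIJ property, then $\|\mu-\mu_n\|\to0$.
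If $\xi$ is also ergodic, it is isomorphic to the direct product of a
Bernoulli shift, possibly trivial, and a rotation on an odd number of
points. If $\xi$ is totally ergodic, it is weak Bernoulli.
\end{theo}

\subsection{Splicing the past and the future}

In this section $I=[-n,n]$, and $\eps(p)$ is the largest of the three
coding errors. For a sequence $x$, write $x_-:=x_{-\infty}^0$ and
$x_+:=x_1^\infty$. The following properties of $\beta$, which is symmetric
in $U$ and $V$, follow directly from its two expressions.
\begin{itemize}
\item[(a)] Replacing $U$ by an $\A\vee U$-measurable variable does not
increase $\beta(U,V|\A)$.
\item[(b)] Modifying $U$ on an event of probability $\eps$ changes
$\beta(U,V|\A)$ by at most $4\eps$.
\item[(c)] If $U'$ is a function of $U$, then
$\beta(U,V|\A\vee U')\le2\beta(U,V|\A)$.
\end{itemize}
For (c), compare both $\Law(V|\A\vee U)$ and $\Law(V|\A\vee U')$ with
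$\Law(V|\A)$.

To each $\sigma$-algebra $\A$ of the joining we associate the probability
measure
\[
S(\A):=\EE\bigl[\Law(\xi''_-|\A)\otimes\Law(\xi''_+|\A)\bigr]
\]
on $\AA^\ZZ$. For instance, $S(\xi,\xi')=\mu$ and $S(\xi''_I)=\mu_n$. The
expectation is unchanged if one of the two factors, but not the other, is
conditioned on $\A\vee V$. Consequently
\begin{equation}\label{e:S}
\|S(\A\vee V)-S(\A)\|\le
\min\bigl(\beta(\xi''_-,V|\A),\ \beta(\xi''_+,V|\A)\bigr).
\end{equation}
With Lemma~\ref{l:step}, applied once on each side, this gives
\begin{equation}\label{e:mun}
\|\mu_{n+p}-\mu_n\|\le2\sqrt p\,\delta_n.
\end{equation}

\begin{lemma}\label{l:splice}
The distances from $S(\xi_I,\xi')$, $S(\xi,\xi'_I)$ and $S(\xi_I,\xi'_I)$ to
$\mu_n$ tend to $0$.
\end{lemma}

\begin{proof}
Since $\xi$ and $\xi'$ play symmetric roles, it suffices to treat
$\A=\sigma(\xi_I)\vee\Y$, where $\Y$ is $\sigma(\xi')$ or $\sigma(\xi'_I)$.
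Fix $p\le n$, and set
\[
Y:=(\xi,\xi'),\quad Z:=(\xi',\xi''),\quad
V_-:=Z_{-n-p}^0,\quad V_+:=Z_1^{n+p}.
\]
Outside an event of probability $\eps(p)$, the variable $V_+$ is a function
of $Y_I$ and $Y_{n+1}^{n+2p}$. For each $N$, outside an event of probability
$\eps(p)$, the variable $Z_{-N}^0$ is a function of $Y_{-\infty}^n$. Using
(a) and (b), and letting $N\to\infty$, we get
\[
\beta(Z_-,V_+|\A)\le\beta(Y_{-\infty}^n,Y_{n+1}^{n+2p}|\A)+8\eps(p)
\le2\sqrt p\,\delta_n+8\eps(p)=:r.
\]
The last inequality is Lemma~\ref{l:step}. If $\Y=\sigma(\xi')$, it is
applied to $\xi$. Otherwise it is applied to $Y$, whose entropies are twice
those of $\xi$. In the same way $\beta(Z_+,V_-|\A)\le r$, and (c) gives
$\beta(Z_+,V_-|\A\vee V_+)\le2r$. Two applications of \eqref{e:S} now yield
\[
\|S(\A\vee V_+\vee V_-)-S(\A)\|\le3r.
\]

We have $\A\vee V_+\vee V_-=\B\vee\xi_I$, where $\B:=\Y\vee Z_{I^{+p}}$.
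Since $\xi$ is boundedly coded by $Z$, the word $\xi_I$ agrees with a
$\B$-measurable variable outside an event of probability $\eps(p)$. By (b)
and \eqref{e:S},
\[
\|S(\B\vee\xi_I)-S(\B)\|\le4\eps(p).
\]
Finally $S(\B)=\mu_{n+p}$, because $\xi''$ is independent of $\xi'$. With
\eqref{e:mun}, we obtain $\|S(\A)-\mu_n\|\le4r$. Let $n\to\infty$, and then
$p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wb}]
For $k\ge0$ and $N=n+k$, let $\Delta_k$ be the norm of the restriction of
$\mu-\mu_n$ to the coordinates in $[-N,N]$. Thus $\Delta_0=0$. Under
$\mu_n$, the law of $x_{N+1}$ given $x_{-N}^N$ is $\mu(\cdot|x_{-n}^N)$.
Under $\mu$, it is at mean distance at most $\delta_n$ from this same
kernel, by Lemma~\ref{l:step}. The same holds on the left, so
$\Delta_{k+1}\le\Delta_k+2\delta_n$.

Consider the signed measure
\[
\Sigma:=S(\xi,\xi')-S(\xi_I,\xi')-S(\xi,\xi'_I)+S(\xi_I,\xi'_I).
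\]
By Lemma~\ref{l:splice}, $\rho_n:=\|\Sigma-(\mu-\mu_n)\|\to0$.

Let $\A$ be one of these four $\sigma$-algebras, and let
$(\tilde\xi,\tilde\xi',\tilde\xi'')$ be a conditionally independent copy of
$(\xi,\xi',\xi'')$ given $\A$. Then $S(\A)$ is the law of
$(\tilde\xi''_-,\xi''_+)$. The spliced sequences $x=(\tilde\xi_-,\xi_+)$ and
$x'=(\tilde\xi'_-,\xi'_+)$ are independent. Each has law $\mu$ or $\mu_n$,
according to whether we conditioned on the whole corresponding process or
only on its restriction to $I$. Moreover, $(x,x')$ equals
$(\tilde\xi,\tilde\xi')$ on $(-\infty,n]$ and $(\xi,\xi')$ on $[-n,\infty)$.

For $p\le n$, let $\Psi$ be the map which concatenates the best guesses,
with margin $p$, for the intervals $[-N,0]$ and $[1,N]$. Outside an event of
probability $2\eps(p)$, the word $\Psi(x,x')$ is the restriction of
$(\tilde\xi''_-,\xi''_+)$ to $[-N,N]$. Hence, on $[-N,N]$, the measure
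$\Sigma$ is within $16\eps(p)$ of the image of
$(\mu-\mu_n)\otimes(\mu-\mu_n)$ under $\Psi$. It follows that
\[
\Delta_k\le\Delta_{k+p}^2+16\eps(p)+\rho_n
\le\Delta_k^2+8p\delta_n+16\eps(p)+\rho_n.
\]
Let $p$ tend to infinity slowly with $n$. Lemma~\ref{l:gap} gives
$\|\mu-\mu_n\|=\sup_k\Delta_k\to0$.

Suppose now that $\xi$ is ergodic. By Theorem~\ref{th:main}, its Pinsker
algebra has an odd number $d$ of atoms, which $T$ permutes cyclically. Let
$C$ be one of them, and let $C_-$ and $C_+$ be versions of $C$ in the two
tails. Under $\mu_n$, the law of $(x_{-\infty}^{-k},x_k^\infty)$ has density
\[
\sum_{w\in\AA^I,\ \mu([w])>0}
\frac{\mu([w]\,|\,x_{-\infty}^{-k})\ \mu([w]\,|\,x_k^\infty)}{\mu([w])}
\]
with respect to the product of its marginals. By the reverse martingale
theorem, as $k\to\infty$ this density converges in $L^1$ to a function which
is constant on $C_-\times C_+$. Restrict to that set and normalize. We find
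that, under $\mu(\cdot|C)$,
\[
\limsup_{k\to\infty}\beta(\xi_{-\infty}^{-k},\xi_k^\infty)
\le2d\,\|\mu-\mu_n\|.
\]
Since $n$ is arbitrary, the process of consecutive $d$-blocks is weak
Bernoulli under $\mu(\cdot|C)$. If $\xi$ is totally ergodic, then $d=1$ and
this process is $\xi$ itself.

Weak Bernoulli processes are isomorphic to Bernoulli shifts \cite{FO}, and
Bernoulli shifts of equal entropy are isomorphic \cite{ornstein}. So $T^d$
on $C$ is isomorphic to the $d$-th power of a Bernoulli shift of entropy
$h$. Both our system and the product of that Bernoulli shift with the
rotation on $\ZZ/d\ZZ$ are towers of height $d$ over this power. They are
therefore isomorphic.
\end{proof}

\subsection{One bounded code does not imply weak Bernoulli}

The following example is built from Ledrappier's three-dot system
\cite{ledrappier}. The first partition of a Bernoulli shift which is not
weak Bernoulli is due to Smorodinsky \cite{smorodinsky}.

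\begin{example}\label{ex:notwb}
Let $u$ be Haar distributed in the compact group of arrays
$(u_i^{(j)})_{i\in\ZZ,\,j\ge0}$ over $\ZZ/2\ZZ$ which satisfy
\[
u_i^{(j)}=u_i^{(j+1)}+u_{i+1}^{(j+1)}.
\]
Let $b$ be an independent sequence of fair bits. For $j\ge1$, call $i$ a
\emph{$j$-marker} if the word $01^{j^2}0$ starts at position $i$ in $b$. Set
$\xi_i:=(b_i,u_i^{(0)},s_i)$, where $s_i=u_i^{(j)}$ if $i$ is a $j$-marker
and $s_i=0$ if $i$ is not a marker. Each process $(b,u^{(j)})$ is i.i.d.,
and these processes generate increasing $\sigma$-algebras. Hence $\xi$ is
mixing.

A window of $\xi$ which contains a complete marker word of each level
$1,\dots,j$ determines $u^{(j)}$ on that window. Indeed, each row is
determined by the previous row and one of its own entries.

Take an independent copy $(b',u')$, and put $b'':=b+b'$ and
$u'':=(1+T)(u+u')$. The map $1+T$ is a group automorphism, which sends row
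$j-1$ to row $j$. So this defines a pairwise-independent joining.

Its coding radius is integrable. The first two components of $\xi''_0$
require radius $1$, and the marker status of $0$ in $b''$ requires a radius
with a geometric tail. With probability $2^{-j^2-2}$, the origin is a
$j$-marker of $b''$, and then $s''_0=u_0^{(j-1)}+{u'}_0^{(j-1)}$. This event
is independent of $b$, and also of $b'$. In either sequence, the mean radius
needed to see markers of all levels below $j$ is at most
$\sum_{k<j}(k^2+2)2^{k^2+2}$. It remains to note that
\[
\sum_j2^{-j^2}\sum_{k<j}(k^2+2)2^{k^2}<\infty.
\]

However, $\xi_{-\infty}^{-k}$ determines every row on $(-\infty,-k]$. By the
three-dot relation, it then determines $u^{(j)}$ on $(-\infty,-k+j]$. Also,
$\xi_k^\infty$ determines every row on $[k,\infty)$. Both therefore
determine the fair bit $u_k^{(2k)}$, and $\xi$ is not weak Bernoulli.
\end{example}

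\section{How heavy can the tail of the radius be?}\label{s:tail}

There is a small gap between integrable radii and the tail $3/p$ of
Example~\ref{ex:odometer}. We close it for invertible codes. No locality in
$\xi'$ is needed, and we have not tried to optimize the constant.

\begin{theo}\label{th:tail}
Let $c:=10^{-12}$. Suppose that, under some pairwise-independent joining and
for all large $p$,
\[
H(\xi''_0\,|\,\xi_{-p}^p,\xi')\le\frac cp
\qquad\text{and}\qquad
H(\xi_0\,|\,{\xi''}_{-p}^p,\xi')\le\frac cp.
\]
Then $\xi$ is periodic or has positive entropy. In particular, this holds if
$\xi''$ is a finitary function of $(\xi,\xi')$, $\xi$ is a finitary function
of $(\xi',\xi'')$, and both radii satisfy $\lambda(R>p)=o(1/p)$.
\end{theo}

\begin{proof}
The last assertion follows from the first, since each conditional entropy is
at most $\lambda(R>p)\log|\AA|$ for the corresponding radius.

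Suppose that $h=0$ and that $\xi$ is not periodic. The hypothesis makes
$\xi''$ a function of $(\xi,\xi')$, so $\mu$ has no atom by
Lemma~\ref{l:atom}. Thus $H_N:=H(\xi_1^N)$ tends to infinity, while its
increments $h_N$ decrease to $0$. Let $N_0:=1$, and let $N_{i+1}$ be the
least integer such that
\[
a_i:=H_{N_{i+1}}-H_{N_i}\ge1/4.
\]
Then $a_i\to1/4$ and $m_i:=N_{i+1}-N_i\to\infty$. Dropping the index $i$, we
write $L:=[1,N]$ and $B:=[N+1,N+m]$, so that $a=H(\xi_B|\xi_L)$. We will show
that the information of $\xi_B$ given $\xi_L$ is nearly constant. This is
impossible for a constant strictly between $0$ and $\log2$.

Take $p:=\lceil m\sqrt c\,\rceil$. Since $h_{N+m}\le a/m$, for large $i$ we
have
\begin{align*}
H(\xi''_B|\xi_{L\cup B},\xi')
&\le H(\xi_{B^{+p}}|\xi_{L\cup B})+m\,H(\xi''_0|\xi_{-p}^p,\xi')\\
&\le\frac{2pa}m+\frac{cm}p\ \le\ 2\sqrt c=:\gamma.
\end{align*}
The same bound holds with $\xi$ and $\xi''$ exchanged.

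Let $K_N:=H(\xi_1^N,{\xi''}_1^N|\xi')$. As $K_N\ge H_N$ for every $N$, there
are infinitely many $i$ with $K_{N_{i+1}}-K_{N_i}\ge a_i-\gamma$. Fix such an
$i$, large enough that the preceding bounds hold and $a\le1/3$. Put
$\A:=\sigma(\xi_L,\xi''_L,\xi')$. Consider the information functions
\begin{align*}
F&:=-\log\lambda(\xi_B|\xi_L),&F''&:=-\log\lambda(\xi''_B|\xi''_L),\\
F_1&:=-\log\lambda(\xi_B|\A),&F_2&:=-\log\lambda(\xi_B,\xi''_B|\A),
\end{align*}
where each conditional probability is evaluated at the observed word. Then
\[
F_2\ge F_1,\qquad\EE(F_2-F_1)\le\gamma,\qquad\EE F_2\ge a-\gamma.
\]
So $X:=F-F_1$ satisfies $\EE X\le2\gamma$. It also satisfies
$\EE e^{-X}\le1$, because $\xi_L$ is $\A$-measurable. The inequality
$e^{-t}\ge1-t+\frac12(t^-)^2$, where $t^-=\max(-t,0)$, gives
$\EE\bigl[(X^-)^2\bigr]\le4\gamma$. Hence
$\EE|X|\le2\gamma+4\sqrt\gamma$, and
\[
\EE|F-F_2|\le3\gamma+4\sqrt\gamma.
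\]
The same holds for $F''$. Now $F$ and $F''$ are independent and have mean
$a$, so
\[
\EE|F-a|\le\EE|F-F''|\le6\gamma+8\sqrt\gamma=:s<0.012.
\]

On the one hand, this gives $\EE e^{-F}\le e^{-1/4}+s<0.8$. On the other
hand, let $q$ be the largest conditional probability of a word on $B$ given
$\xi_L$, and choose a word which attains it. If $\xi_B$ is any other word,
then $F\ge\log2>a+1/3$. Therefore $1-\EE q\le3s$, and
\[
\EE e^{-F}\ge\EE[q^2]\ge(1-3s)^2>0.9.
\]
This is a contradiction.
\end{proof}

\section{Further questions}\label{s:questions}

For arbitrary measurable codes, the dichotomy of Theorem~\ref{th:JR} is
false by Example~\ref{ex:odometer}. The statement one would like is that a
nontrivial \emph{weakly mixing} process has positive entropy whenever
$\xi''$ is a measurable function of $(\xi,\xi')$ under a
pairwise-independent joining. We have not proved this, even for finitary
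codes. Our arguments make no use of weak mixing, so they cannot pass the
tail $1/p$.

Two narrower questions remain. Does Theorem~\ref{th:tail} hold without the
hypothesis on the inverse code? And is a totally ergodic process with the
bounded PIJ property always isomorphic to a Bernoulli shift? It is a
$K$-process by Theorem~\ref{th:main}, but Example~\ref{ex:notwb} shows that
it need not be weak Bernoulli.

\end{document}
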